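# INDEPENDENCE AND THE LAW OF LARGE NUMBERS FOR CONVEX CAPACITIES

Claude

*Autonomous unpublished manuscript*

Independent repetition costs exactly one order of monotonicity. For every finite $k\ge2$, any sequence of $(k+1)$-monotone capacities on Polish spaces has a $k$-monotone independent product, while some $k$-monotone capacity has no such product even with itself. A convex capacity has a convex independent product with every convex capacity if and only if it is totally monotone. When an i.i.d. sequence does exist under a convex capacity, a first moment suffices for its partial sums to be dominated by a classical random walk, and hence for the strong law of large numbers.

**1. Introduction.** This paper asks how much of the theory of independent trials survives when totally monotone capacities are replaced by convex ones. The first question is whether the trials exist. Given capacities $\mu_1$ and $\mu_2$, one needs a joint capacity $\nu$ of the same kind with

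$$\nu(A\times B)=\mu_1(A)\,\mu_2(B).$$

We show that two convex capacities may have no convex product at all, and that the same failure occurs at every finite order of monotonicity $k\geq 2$. One additional order in the factors repairs it, even for infinitely many factors. We also show that the totally monotone capacities are exactly those having a convex product with every convex capacity. Finally, we prove that convexity is enough for the limit laws once an independent sequence is given.

The hierarchy of $k$-monotone capacities goes back to Choquet [6]. Its first level, convexity, is the assumption used in robust statistics [12] and in the theory of uncertainty aversion [17]. The strong laws of Marinacci [16] and of Maccheroni and Marinacci [15], and their extension by Terán [18], are set at its top level. There a capacity is the distribution of a random set, and independent random sets supply both the products and the limit theorems. Products of more general capacities have long been studied (see [7, 9, 11, 13, 19]), but to our knowledge the existence problem had not been settled.

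In terms of subjective beliefs, our results give total monotonicity a behavioral meaning. Consider a decision maker whose beliefs must be convex. She can regard an experiment as independent of every other experiment precisely when her beliefs about it are totally monotone. If she only wishes to regard its own repetitions as independent, monotonicity of order three suffices, and she is then certain that the empirical averages cluster between the two Choquet integrals.

**2. Preliminaries.** Let $\mathcal B$ be the Borel $\sigma$-algebra of a Polish space $\Omega$. We use the continuity conventions of [15]. A *capacity* is a function $\nu:\mathcal B\to[0,1]$ such that:

(c.1) $\nu(\varnothing)=0$ and $\nu(\Omega)=1$;

(c.2) $\nu$ is increasing;

(c.3) $\nu$ is continuous along decreasing sequences of Borel sets;

(c.4) $\nu$ is continuous along increasing sequences of open sets.

It is *$k$-monotone* if, for all $n\le k$ and $B_1,\dots,B_n\in\mathcal B$,

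(c.5) $\nu(\bigcup_{j}B_j)\ge\sum_{\varnothing\ne J\subseteq[n]}(-1)^{|J|+1}\nu(\bigcap_{j\in J}B_j)$,

where $[n]=\{1,\dots,n\}$. It is *convex* if it is $2$-monotone, and *totally monotone* if it is $k$-monotone for every $k$. Its *conjugate* is $\bar\nu(B)=1-\nu(B^c)$. Convexity implies $\nu\le\bar\nu$.

Let $\{\mu_i\}$ be a finite or countable family of capacities on Polish spaces $\Omega_i$. A *product* of the family is a capacity $\nu$ on $\prod_i\Omega_i$, with marginals $\mu_i$, such that $\nu(A\cap B)=\nu(A)\nu(B)$ whenever the Borel sets $A$ and $B$ depend on disjoint sets of coordinates. For two factors this is just the rule displayed in the Introduction. An *upper product* of $\mu_1$ and $\mu_2$ is a capacity with $\bar\nu(A\times B)=\bar\mu_1(A)\bar\mu_2(B)$. A product that is also an upper product is *two-sided*.

Random variables $\{X_n\}_{n\ge1}$ are *independent* if

$$\nu(A\cap B)=\nu(A)\nu(B)\qquad\text{for all }n,\ A\in\sigma(X_1,\dots,X_{n-1}),\ B\in\sigma(X_n).$$

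They are *i.i.d.* if, in addition, $\nu(X_n\in B)$ does not depend on $n$ for Borel $B\subseteq\mathbb R$. The coordinates under a product of copies of a capacity on $\mathbb R$ are i.i.d.

The *lower Choquet integral* is

$$\int X\,d\nu=\int_0^\infty\nu(X>t)\,dt+\int_{-\infty}^0[\nu(X>t)-1]\,dt,$$

and the *upper* one is $\int X\,d\bar\nu=-\int -X\,d\nu$. For convex $\nu$, both are finite when $\int|X|\,d\bar\nu<\infty$.

**3. Existence of products and the law of large numbers.** Our main results are the next two theorems.

THEOREM 1. *Let $2\le k<\infty$.*

(i) *Every finite or countable family of $(k+1)$-monotone capacities has a $k$-monotone product.*

(ii) *There is a $k$-monotone capacity on a finite set that has no $k$-monotone product with itself.*

THEOREM 2. *For a convex capacity $\mu$, the following are equivalent:*

(i) *$\mu$ is totally monotone;*

(ii) *$\mu$ has a convex product with every convex capacity;*

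(iii) *$\mu$ has a convex product with every convex capacity on a finite set;*

(iv) *$\mu$ has a convex upper product with every convex capacity on a finite set.*

By Theorem 1(i), every $3$-monotone capacity on $\mathbb R$ is the marginal of an i.i.d. sequence under a convex capacity. The third theorem gives the limit laws for such sequences.

THEOREM 3. *Let $\nu$ be convex and let $\{X_n\}_{n\ge1}$ be i.i.d., with $\int|X_1|\,d\bar\nu<\infty$ and partial sums $S_n$. Let $\{Y_n\}_{n\ge1}$ be i.i.d. under a probability $P$, with $P(Y_1\le t)=\nu(X_1\le t)$ and partial sums $S_n'$. For every sequence $\{b_n\}$ in $(-\infty,\infty]$,*

$$\nu(S_n\le b_n\text{ for all }n)\ \ge\ P(S'_n\le b_n\text{ for all }n).\tag{1}$$

*Consequently,*

$$\nu\left(\int X_1\,d\nu\le\liminf_n\frac{S_n}n\le\limsup_n\frac{S_n}n\le\int X_1\,d\bar\nu\right)=1.$$

*If also $\int X_1^2\,d\bar\nu<\infty$, and $\sigma$ is the standard deviation of $Y_1$, then*

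$$\nu\left(\limsup_n\frac{S_n-n\int X_1\,d\bar\nu}{\sqrt{2n\log\log n}}\le\sigma\right)=1.$$

We add some comments. First, Theorem 1(ii) involves only two variables, so it also excludes pairwise independent sequences in the sense of [15]. Thus, from convexity upward, total monotonicity is the only level of Choquet's hierarchy at which every marginal can be repeated independently without leaving that level.

Second, the theorem excludes every possible construction. Destercke [7] showed that most standard products do not preserve convexity, and proposed the formal product of Möbius transforms as an exception. That product fails as well, as can be seen directly. Take both factors equal to $(|A|-1)^+/2$ on $\{1,2,3\}$. Deleting one, two or three diagonal points from the square leaves sets of value $3/4$, $1/2$ and $0$, which violates convexity.

Third, the work closest to Theorems 1 and 2 concerns tensor products of matroids and polymatroids, which in our terms are the conjugates of convex upper products. Las Vergnas [14] showed that the Vámos matroid and $U_{2,3}$ have no tensor product. Bérczi et al. [1, 2] extended this to real-valued functions and related such products to representability. Our Lemma 6 was suggested by that example. On finite sets, the implications from (i) to (iii) and (iv) in Theorem 2 come from the known Möbius product (see [11, 13] and [1], Corollary 3.19). The converses and Theorem 1 are, to our knowledge, new. In combinatorial language, our proof shows that a polymatroid has a tensor product with every matroid only if it is a coverage function. A product need not be an upper product, and Lemmas 7 and 8 bridge this gap.

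Last, Theorem 3 uses neither (c.4) nor the topology of $\Omega$. It assumes more than pairwise independence, so it does not contain the theorem of [15]. Strong laws without total monotonicity are known under continuity, stationarity and ergodicity [3, 8], and under independence conditions on the upper capacity or upper expectation [5, 20]. Our strong law is close to the latter group, since our hypotheses imply $\bar\nu(A\cap B)\le\bar\nu(A)\bar\nu(B)$ for independent events. The contribution of Theorem 3 is the comparison (1), which transfers classical boundary estimates without loss.

**4. Proofs and related material.** The existence questions reduce to finite sets, where it is convenient to drop the normalization.

4.1. *Games and their differences.* A *game* on a finite set $E$ is an increasing function $v:2^E\to[0,\infty)$ with $v(\varnothing)=0$. Its conjugate is $\bar v(A)=v(E)-v(E\setminus A)$. We define $k$-monotonicity by (c.5), and products and upper products of two games by the corresponding rules on rectangles. The restriction of a product to a rectangle is a product of the restrictions.

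The Möbius transform $m_v$ is given by $v(A)=\sum_{F\subseteq A}m_v(F)$. Put

$$v(Z;H_1,\dots,H_j)=\sum_{J\subseteq[j]}(-1)^{|J|}\,v\Big(Z\setminus\bigcup_{i\in J}H_i\Big).$$

This is the sum of $m_v(F)$ over the sets $F\subseteq Z$ that meet every $H_i$. A game is $k$-monotone exactly when these differences are nonnegative for $j\le k$. They satisfy

$$v(Z;H\cup H',H_2,\dots,H_j)=v(Z;H,H_2,\dots,H_j)+v(Z\setminus H;H',H_2,\dots,H_j).\tag{2}$$

It is therefore enough to test singletons. This gives the criterion of Chateauneuf and Jaffray [4]: a set function vanishing at $\varnothing$ is a $k$-monotone game if and only if

$$\sum_{D\subseteq F\subseteq Z}m_v(F)\ge0\qquad\text{whenever }1\le|D|\le k.\tag{3}$$

In particular, total monotonicity means $m_v\ge0$.

We need two more facts about $k$-monotone games. By (2), a difference does not decrease when some $H_i$ is enlarged, and does not increase when part of some $H_i$ is deleted from $Z$. Hence

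$$v(Z;H_1,\dots,H_k)\le v(Z';H'_1,\dots,H'_k)\tag{4}$$

if $Z\subseteq Z'$, $H_i\subseteq H_i'$ and $Z'\setminus Z\subseteq\bigcup_iH_i'$. Also, a pointwise product of $k$-monotone games is $k$-monotone, by the Leibniz rule

$$(vw)(Z;H_1,\dots,H_j)=\sum_{J\subseteq[j]}v\big(Z;(H_i)_{i\in J}\big)\,w\Big(Z\setminus\bigcup_{i\in J}H_i;(H_i)_{i\notin J}\Big).$$

4.2. *Proof of Theorem* 1(i). A *finite image* of $\mu$ is a capacity $\mu\circ f^{-1}$, where $f$ is a Borel map into a finite set. Finite images inherit $k$-monotonicity.

LEMMA 4. *Let $k\ge2$ and let $\{\mu_i\}$ be a finite or countable family of convex capacities. Suppose that, for each finite subfamily, any choice of finite images has a $k$-monotone product. Then $\{\mu_i\}$ has a $k$-monotone product.*

PROOF. Assume first that the $\Omega_i$ are compact metric spaces. We use a standard consequence of Choquet's capacitability theorem: for a convex capacity, $\mu_i(B)=\sup\{\mu_i(K):K\subseteq B\text{ compact}\}$ for all Borel $B$ (see [6] and [12], Section 2).

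For $i\le n$, choose a Borel map $\Omega_i\to\Omega_i$ with finite range that moves each point by less than $1/n$. Let $\nu_n$ be a $k$-monotone product of the resulting images. By freezing any coordinates beyond $n$, regard $\nu_n$ as defined on all subsets of $\Omega=\prod_i\Omega_i$. Let $\lambda$ be the pointwise limit of $\nu_n$ along a free ultrafilter. It satisfies (c.1), (c.2), (c.5) and the product rule. For compact $K$ and Borel $B$, set

$$\nu(K)=\inf\{\lambda(G):G\supseteq K\text{ open}\},\qquad\nu(B)=\sup\{\nu(K):K\subseteq B\text{ compact}\}.$$

Properties (c.1), (c.2) and (c.4) are immediate.

Write $K^\varepsilon$ for the open $\varepsilon$-neighborhood of $K$. For compact sets $K_j$, the unions and intersections of the $K_j^\varepsilon$ form neighborhood bases of the corresponding unions and intersections of the $K_j$. So (c.5) holds for compact sets. For Borel sets $B_j$, choose compact $K_J\subseteq\bigcap_{j\in J}B_j$ of nearly maximal capacity, and apply the compact case to the sets $\bigcup_{J\ni j}K_J$. This proves (c.5).

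For (c.3), let $B_n\downarrow B$ and choose compact $K_n\subseteq B_n$ with $\nu(K_n)\ge\nu(B_n)-\varepsilon2^{-n}$. Put $L_n=K_1\cap\dots\cap K_n$. Convexity gives

$$\nu(L_n)\ge\nu(L_{n-1})+\nu(K_n)-\nu(B_{n-1}),$$

so $\nu(L_n)\ge\nu(B_n)-\varepsilon$. Every neighborhood of $\bigcap_nL_n$ contains some $L_n$. Hence $\nu(B)\ge\lim_n\nu(B_n)-\varepsilon$.

The product rule holds for compact rectangles, since they have neighborhood bases of open rectangles. It extends to Borel rectangles, since a compact subset of such a rectangle lies in a compact subrectangle. For compact $K\subseteq\Omega_i$ and large $n$,

$$\mu_i(K)\le\nu_n(\omega_i\in K^\varepsilon)\le\mu_i(K^{2\varepsilon}).$$

So the $i$th marginal of $\nu$ agrees with $\mu_i$ on compact sets, and by inner regularity on Borel sets.

In general, embed each $\Omega_i$ homeomorphically as a Borel subset of a compact metric space, and apply the above to $\mu_i(\cdot\cap\Omega_i)$. The product rule and (c.3) give $\nu(\prod_i\Omega_i)=1$. The restriction of $\nu$ to this set is the required product, with (c.4) again following from inner regularity. □

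It remains to treat finitely many $(k+1)$-monotone capacities $\mu_i$, $i\in I$, on finite sets $E_i$. Order each $E_i$ linearly and put

$$\mu_{i,x}(A)=\sum_{F\subseteq A,\ \min F=x}m_{\mu_i}(F),\qquad x\in E_i.$$

Then $\sum_x\mu_{i,x}=\mu_i$, and $\mu_{i,x}(A)=0$ unless $x\in A$. The sum (3) for $\mu_{i,x}$ equals the sum (3) for $\mu_i$ with $D\cup\{x\}$ in place of $D$ and $\{z\in Z:z\ge x\}$ in place of $Z$. So $\mu_{i,x}$ is a $k$-monotone game.

For $Z\subseteq\prod_{i\in I}E_i$ and a point $\xi$ of the product, let $Z_i(\xi)$ be the set of $x\in E_i$ such that $\xi$, with its $i$th coordinate replaced by $x$, lies in $Z$. Define

$$\nu_I(Z)=\sum_\xi\ \prod_{i\in I}\mu_{i,\xi_i}\big(Z_i(\xi)\big).$$

Each map $Z\mapsto Z_i(\xi)$ preserves Boolean operations. By the Leibniz rule, $\nu_I$ is a $k$-monotone game.

Only points $\xi\in Z$ contribute to the sum. Suppose $Z=A\times B$ for a partition of $I$ into nonempty sets $J$ and $J'$. For $\xi\in Z$, we have $Z_i(\xi)=A_i(\xi_J)$ if $i\in J$, and $Z_i(\xi)=B_i(\xi_{J'})$ if $i\in J'$. Therefore

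$$\nu_I(A\times B)=\nu_J(A)\,\nu_{J'}(B).$$

Since $\nu_{\{i\}}=\mu_i$, it follows that $\nu_I$ has total value one and is a product of the $\mu_i$. □

4.3. *A test for total monotonicity.* A *polymatroid* is a submodular game, that is, the conjugate of a convex game. A *matroid* will mean an integer-valued polymatroid $r$ with $r(x)=1$ for every point $x$. By a theorem of Helgason [10] (see also [1], Section 2), every integer-valued polymatroid has the form $r\circ\theta^{-1}$, for a matroid $r$ and a map $\theta$ between the ground sets.

For a polymatroid $T$, write $T(Z\mid Z')=T(Z\cup Z')-T(Z')$. This is a polymatroid in $Z$ and is decreasing in $Z'$. Call disjoint sets $Z_i$ *separated* if $T(\bigcup_iZ_i)=\sum_iT(Z_i)$. By submodularity, any subsets $Z_i'\subseteq Z_i$ are then separated too (see [2], Section 2).

Let $v,w,\tau$ be convex games on $E$, $R$ and $E\times R$, with conjugates $V,W,T$. Then $\tau$ is a product of $v$ and $w$ if and only if

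$$T\big((A\times R)\cup(E\times B)\big)=V(A)W(R)+V(E\mid A)W(B)\tag{5}$$

for all $A$ and $B$. The next lemma adapts an observation of Las Vergnas [14].

LEMMA 5. (i) *If $\tau$ is two-sided, then $T(A\times B\mid K\times R)=V(A\mid K)W(B)$. Moreover, the restriction of $\tau$ to $E\times F$ is two-sided for each $F\subseteq R$.*

(ii) *If $V$ is a matroid and $\tau$ is an upper product, then $\tau$ is two-sided.*

PROOF. (i) We may assume $K\subseteq A$. Then

$$T(A\times B\mid K\times R)\le T(A\times B\mid K\times B)=V(A\mid K)W(B),$$

$$T\big(E\times B\mid(K\times R)\cup(A\times B)\big)\le T(E\times B\mid A\times B)=V(E\mid A)W(B).$$

By (5), the left-hand sides and the right-hand sides both add up to $V(E\mid K)W(B)$. So equality holds. Exchanging the factors gives $T(A\times B\mid E\times F^c)=V(A)W(B\mid F^c)$, which is the upper product rule for the restriction.

(ii) The inequality $\le$ in (5) follows from submodularity. Extend a basis of $A$ to a basis of $E$ by adding a set $J$. Then $A\times R$ and $J\times R$ are separated. So the left-hand side of (5) is at least $T(A\times R)+T(J\times B)$, which equals the right-hand side. □

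The next lemma is the main step in both nonexistence arguments.

LEMMA 6. *For each $n\ge2$ there is a matroid $r_n$ with the following property. If a convex game $w$ has a convex upper product with $\bar r_n$, then $m_w(F)\ge0$ whenever $|F|=n$.*

PROOF. Let $\mathcal E$ and $\mathcal O$ be the families of nonempty subsets of $[n]$ of even and odd size, respectively. Put $L=|\mathcal O|=2^{n-1}$. Let $E$ consist of the distinct symbols

$$p_i\ (i\in[n]),\qquad e_{G,i}\ (i\in G\in\mathcal E),\qquad o_G\ (G\in\mathcal O),\qquad c,\qquad d,$$

and put $C=\{c\}\cup\{o_G:G\in\mathcal O\}$. For $A\subseteq E$, define

$$\begin{aligned}I(A)&=\{i:A\text{ contains }p_i\text{ or some }e_{G,i}\},\\ \mathcal E(A)&=\{G\in\mathcal E:A\text{ contains some }e_{G,i}\},\\ \mathcal O(A)&=\{G\in\mathcal O:o_G\in A\text{ or }G\cap I(A)\ne\varnothing\}.\end{aligned}$$

Set $V=Lf+g$, where

$$f(A)=\begin{cases}n,&A\cap C\ne\varnothing,\\|I(A)|,&A\cap C=\varnothing,\end{cases}\qquad g(A)=\begin{cases}L,&d\in A,\\|\mathcal O(A)|,&d\notin A,\ A\cap C\ne\varnothing,\\|\mathcal E(A)|,&d\notin A,\ A\cap C=\varnothing.\end{cases}$$

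CLAIM 1. *$V$ is a polymatroid.*

For $I\subseteq[n]$, the sum $\sum_{G\cap I\ne\varnothing}(-1)^{|G|+1}$ equals $1$ if $I=[n]$ and $0$ otherwise. Thus at least as many odd sets as even sets meet $I$. Every member of $\mathcal E(A)$ meets $I(A)$, so $|\mathcal E(A)|\le|\mathcal O(A)|\le L$. It follows that $g$ is increasing, and so is $V$.

For distinct $x,y\notin A$, write

$$\delta h=h(A\cup\{x\})+h(A\cup\{y\})-h(A\cup\{x,y\})-h(A).$$

We must show $\delta V\ge0$. Say that $p_i$ and $e_{G,i}$ cover the index $i$, that elements of $C$ cover every index, and that $d$ covers none. Then $\delta f$ counts the indices covered by both $x$ and $y$ but not by $A$. Since $\delta g\ge-L$, it suffices to prove $\delta g\ge0$ when $\delta f=0$.

If $d\in A\cup\{x,y\}$, this follows from the monotonicity of $g$. Suppose not. If $A$ meets $C$, or if $A\cup\{x,y\}$ misses $C$, it follows from the submodularity of $|\mathcal O(\cdot)|$ or $|\mathcal E(\cdot)|$. In the remaining case, $A$ misses $C$ and, say, $x\in C$. Since $\delta f=0$, every index covered by $y$ lies in $I(A)$. In particular, $I(A)=[n]$ if $y\in C$. Whether or not $y\in C$, we get $\mathcal O(A\cup\{x,y\})=\mathcal O(A\cup\{x\})$. Hence $\delta g=g(A\cup\{y\})-g(A)\ge0$. The claim is proved.

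Choose a matroid $r_n$ with $V=r_n\circ\theta^{-1}$. By Lemma 5, a convex upper product of $\bar r_n$ and $w$ is two-sided, and remains so when $w$ is restricted to $F$. We may thus assume $F=R=[n]$. Its image under $\theta\times\mathrm{id}$ is a two-sided convex product of $\bar V$ and $w$. Let $T$ be the conjugate of this image, and let $W=\bar w$.

Put

$$\Pi=\{p_1,\dots,p_n\},\qquad A_i=\{p_i\}\cup\{e_{G,i}:i\in G\in\mathcal E\},$$

$$B_G=\{e_{G,i}:i\in G\},\qquad C_i=\{c\}\cup\{o_G:i\in G\in\mathcal O\}.$$

We estimate $T$ from both sides on the set $Z=\bigcup_iA_i\times\{i\}$.

*Lower bound.* Since $V(p_i)=L$ and $V(\Pi)=nL$, the sets $\{p_i\}\times R$ are separated. Hence $Z_0=\{(p_i,i):i\in[n]\}$ has $T(Z_0)=L\sum_iW(i)$. With $T'=T(\cdot\mid\Pi\times R)$, we have $T(Z)\ge T(Z_0)+T'(Z)$.

Now

$$V(e_{G,i}\mid\Pi)=V(B_G\mid\Pi)=1,\qquad V\Big(\bigcup_GB_G\Bigm|\Pi\Big)=|\mathcal E|.$$

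By Lemma 5(i), the set $B_G\times\{i\}$, for $i\in G$, has the same $T'$-value as its point $(e_{G,i},i)\in Z$. So adding all these sets to $Z$ leaves $T'(Z)$ unchanged. By the same lemma, the sets $B_G\times R$ are separated for $T'$, and $T'(B_G\times G)=W(G)$. Thus

$$T(Z)\ge L\sum_iW(i)+\sum_{G\in\mathcal E}W(G).\tag{6}$$

*Upper bound.* We have $V(\{c,d\})=nL+L=V(c)+V(d)$. Submodularity, applied to $Z\cup(\{c\}\times R)$ and $Z\cup(\{d\}\times R)$, therefore gives

$$T(Z)\le T(Z\mid\{d\}\times R)+T(Z\mid\{c\}\times R).$$

Since $V(A_i\mid d)=L$, the first term is at most $L\sum_iW(i)$.

For the second term, let $Z_1=\bigcup_{G\in\mathcal O}\{o_G\}\times G$. The set $Z_1\cup(\{c\}\times R)$ contains every $C_i\times\{i\}$, and

$$T(A_i\times\{i\}\mid C_i\times\{i\})=V(A_i\mid C_i)W(i)=0.$$

So the second term is at most $T(Z_1\mid\{c\}\times R)$. As $V(o_G\mid c)=1$, we obtain

$$T(Z)\le L\sum_iW(i)+\sum_{G\in\mathcal O}W(G).\tag{7}$$

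By (6) and (7),

$$m_w([n])=\sum_{G\in\mathcal O}W(G)-\sum_{G\in\mathcal E}W(G)\ge0.\qquad\square$$

4.4. *Proof of Theorem* 2. We first pass from products to upper products.

LEMMA 7. *If a convex game $w$ on $R$ has a convex product with every convex game, then it has a convex upper product with $\bar r$ for every matroid $r$.*

PROOF. Let $r$ have ground set $E$ and let $N\ge2$. For $A\subseteq E\times[N]$ with sections $A_x$, define the series extension

$$\rho_N(A)=\sum_{x\in E}\min(|A_x|,N-1)+r(\{x:A_x=[N]\}).$$

The increment from adding a point $(x,j)$ is $1$ unless that point completes its section. In that case it is the corresponding increment of $r$, which is at most $1$. Increments thus decrease as $A$ grows, so $\rho_N$ is a polymatroid.

Let $T_N$ be the conjugate of a convex product of $\bar\rho_N$ and $w$. By averaging, assume it is invariant under permutations of $[N]$. Identify $E$ with $E\times\{1\}$, and put $K=E\times\{2,\dots,N\}$. Since $\rho_N(\cdot\mid K)=r$ on $E$, the polymatroid $T_N'=T_N(\cdot\mid K\times R)$ on $E\times R$ satisfies (5) with $V=r$.

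For $x\in E$, we have $\rho_N(x\mid K)=1=\rho_N(x)$. Hence $\{x\}\times R$ and $K\times R$ are separated for $T_N$. Together with symmetry and subadditivity, this gives

$$\sum_{x\in E}T_N'(\{x\}\times B)=\sum_{x\in E}T_N(\{x\}\times B)\ge\frac{T_N(E\times[N]\times B)}N\ge\frac{N-1}N|E|\,W(B).$$

Let $T$ be a cluster point of the bounded sequence $T'_N$. It is a polymatroid satisfying (5), so submodularity yields $T(A\times B)\le r(A)W(B)$. The last display then forces $T(\{x\}\times B)=W(B)$ for every $x$. If $J$ is a basis of $A$, the sets $\{x\}\times R$, $x\in J$, are separated. Therefore $T(A\times B)\ge T(J\times B)=r(A)W(B)$. □

Suppose (iii) or (iv) of Theorem 2 holds. The same property then holds for each finite image $w$ of $\mu$. Lemmas 6 and 7 give $m_w\ge0$. Each inequality (c.5) involves only a finite image, so (i) follows.

Conversely, let $\mu$ be totally monotone. By Choquet's representation ([15], Lemma 3), there is a measurable correspondence $\Gamma$ with nonempty compact values, on a complete probability space with measure $\lambda$, such that $\mu(A)=\lambda(\Gamma\subseteq A)$ for Borel $A$. For a convex capacity $\kappa$ on a finite set $R$, put

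$$\Phi_s(Z)=\{y\in R:\Gamma(s)\times\{y\}\subseteq Z\},\qquad\tau(Z)=\int\kappa(\Phi_s(Z))\,d\lambda(s).$$

The map $\Phi_s$ is increasing and preserves intersections. By compactness, it also preserves increasing unions of open sets. So $\tau$ is a convex capacity. Moreover,

$$\tau(A\times B)=\mu(A)\kappa(B),\qquad\tau\big((A\times R)\cup(\Omega\times B)\big)=\mu(A)+(1-\mu(A))\kappa(B).$$

Thus $\tau$ is two-sided, which proves (iii) and (iv). Applying this to finite images and using Lemma 4 gives (ii). Clearly, (ii) implies (iii). □

4.5. *Proof of Theorem* 1(ii). Let $U(b)=\binom{b-1}{k-1}$, regarded as a polynomial of degree $k-1$. Put $u(b)=U(b)$ for integers $b\ge1$, and $u(0)=0$. The forward differences of $u$ up to order $k$ are nonnegative, and $\Delta^ku$ is the indicator of $\{0\}$. Hence $u_N(B)=u(|B|)$ is a $k$-monotone game on $[N]$, while

$$m_{u_{k+1}}([k+1])=\Delta^{k+1}u(0)=-1.\tag{8}$$

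LEMMA 8. *If a game $v$ on $E$ has a $k$-monotone product with every $u_N$, then it has a two-sided $k$-monotone product with $u_{k+1}$.*

PROOF. Average the given products over permutations of $[N]$ and take a diagonal subsequence. This yields a $k$-monotone function $\tau$ on the finite subsets of $E\times\mathbb N$, invariant under permutations of $\mathbb N$, with $\tau(A\times B)=v(A)u(|B|)$.

Fix $A\subseteq E$. Call $E\times\{y\}$ a full column and $A\times\{y\}$ a partial column. Let $\varphi(s,t)$ be the value of $\tau$ on a union of $s$ full and $t$ partial columns with distinct indices. For $i+j=k$,

$$\Delta_s^i\Delta_t^j\varphi(s,t)=\tau(Z;H_1,\dots,H_k)\ge0.\tag{9}$$

Here $Z$ has $s+i$ full and $t+j$ partial columns, and the $H_l$ are $i$ of the former and $j$ of the latter.

Suppose $s\ge1$. Let $B$ be the set of column indices of $Z$, and let $y_0$ index a full column other than the $H_l$. Partition $B\setminus\{y_0\}$ into $B_1,\dots,B_k$ with $H_l\subseteq E\times B_l$. By (4), the difference (9) is at most

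$$\tau(E\times B;E\times B_1,\dots,E\times B_k)=v(E)\sum_{J\subseteq[k]}(-1)^{|J|}u\Big(|B|-\sum_{l\in J}|B_l|\Big).$$

All arguments of $u$ are positive, so the sum is a $k$th difference of $U$ and vanishes. Thus all differences of $\varphi$ of order $k$ vanish on $\{s\ge1,t\ge0\}$. By Newton's formula, $\varphi$ agrees there with a polynomial $p$ of total degree at most $k-1$.

Let $q(t)=\varphi(0,t)-p(0,t)=v(A)u(t)-p(0,t)$. At $s=0$, (9) reads $(-1)^i\Delta^{k-i}q\ge0$. The cases $i=k$ and $i=k-1$ show that $(-1)^kq$ is nonnegative and nonincreasing. Being bounded and polynomial on $t\ge1$, $q$ is constant there.

Consider the polynomial

$$h(s,t)=p(s,t)-v(A)U(s+t)-[v(E)-v(A)]U(s).$$

The product rule gives $h(s,0)=0$ for $s\ge1$, hence for all $s$. By the preceding paragraph, $h(0,t)$ is constant, hence zero. If $s\ge1$ and $s+t\le k-1$, then $0\le\varphi(s,t)\le v(E)u(s+t)=0$ and $U(s)=U(s+t)=0$. So $h$ vanishes at all nonnegative integer points with $s+t\le k-1$. Its degree is at most $k-1$, so Newton's formula gives $h=0$. Therefore

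$$\varphi(s,t)=v(A)u(s+t)+[v(E)-v(A)]u(s)$$

for $s\ge1$. The product rule gives the same identity for $s=0$. When $s+t=k+1$, it becomes

$$v(E)u(k+1)-\varphi(s,t)=[v(E)-v(A)]\,[u(k+1)-u(s)].$$

This is the upper product rule on $E\times[k+1]$ for the rectangles $A^c\times B$ with $|B|=t$. □

Let $r=r_{k+1}$ be the matroid of Lemma 6, with ground set $E$, and let $m$ be the Möbius transform of $\bar r$. Add a set $Q$ of $k-2$ new points. Define $v$ on $E\cup Q$ by

$$m_v(F\cup Q)=m(F)\quad(F\subseteq E),\qquad m_v(H)=\sum_F|m(F)|\quad(H\ne\varnothing,\ H\not\supseteq Q).$$

We check (3) for $D\subseteq Z$. If $D\not\supseteq Q$, the term $m_v(D)$ outweighs all negative terms. If $D\supseteq Q$, then $|D\setminus Q|\le2$, and the sum is a value or a first or second difference of the convex game $\bar r$. So $v$ is a $k$-monotone game.

Suppose that $v$ has a $k$-monotone product with every $u_N$. Let $\hat\tau$ be the two-sided product given by Lemma 8, and let $\hat T$ be its conjugate. Put $R=[k+1]$ and $W=\bar u_{k+1}$. For $Z\subseteq E\times R$, set

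$$\tau(Z)=\hat\tau\big(Z\cup(Q\times R);(\{x\}\times R)_{x\in Q}\big).$$

The first and second differences of $\tau$ are differences of $\hat\tau$ of orders $k-1$ and $k$. Hence $\tau-\tau(\varnothing)$ is a convex game. By Lemma 5(i), its conjugate satisfies

$$\begin{aligned}T(A\times B)&=\sum_{J\subseteq Q}(-1)^{|J|}\hat T(A\times B\mid J\times R)=W(B)\sum_{J\subseteq Q}(-1)^{|J|}\bar v(A\mid J)\\&=W(B)\sum_{F\subseteq E,\ F\cap A\ne\varnothing}m_v(F\cup Q)=r(A)W(B).\end{aligned}$$

So $\bar r$ and $u_{k+1}$ have a convex upper product. This contradicts Lemma 6 and (8).

Thus, for some $N$, the games $v$ and $u_N$ have no $k$-monotone product. On the disjoint union of their ground sets, let $\mu$ be the normalization of $A\sqcup B\mapsto v(A)+u_N(B)$. This is a $k$-monotone capacity. A $k$-monotone product of $\mu$ with itself, restricted to $(E\cup Q)\times[N]$ and rescaled, would be a $k$-monotone product of $v$ and $u_N$. Hence there is none. □

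4.6. *Proof of Theorem* 3. The function $H(t)=\nu(X_1\le t)$ is right continuous by (c.3). For $t>0$, both $H(-t)$ and $1-H(t)$ are at most $\bar\nu(|X_1|\ge t)$. So $Y_1$ is well defined and integrable, with mean $\int X_1\,d\bar\nu$. It is square integrable if $\int X_1^2\,d\bar\nu<\infty$.

By (c.3), to prove (1) it suffices to show that

$$\nu(S_j\le b_j,\ j\le n)\ge P(S_j'\le b_j,\ j\le n)\tag{10}$$

for all $n$ and all choices of the $b_j$. We use induction on $n$ and staircase sets, which also underlie Ghirardato's Fubini theorem [9]. The case $n=1$ is clear, and in the induction step we may assume $b_n<\infty$. Put

$$A(t)=\{S_j\le b_j\text{ for }j<n,\ S_{n-1}\le t\},$$

and define $A'(t)$ in the same way from the $S'_j$. By induction, $\nu(A(t))\ge P(A'(t))$.

Fix $\delta>0$, let $t_i=i\delta$, and for $|i|\le M$ set

$$D_i=A(b_n-t_{i-1})\cap\{X_n\le t_i\}.$$

For $i>-M$, the intersection of $D_i$ with $\bigcup_{l<i}D_l$ is $A(b_n-t_{i-1})\cap\{X_n\le t_{i-1}\}$. Convexity and independence therefore give

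$$\begin{aligned}\nu(S_j\le b_j\text{ for }j<n,\ S_n\le b_n+\delta)&\ge\nu\Big(\bigcup_iD_i\Big)\\&\ge\sum_i\nu\big(A(b_n-t_{i-1})\big)[H(t_i)-H(t_{i-1})]\\&\ge\sum_iP\big(A'(b_n-t_{i-1}),\ t_{i-1}<Y_n\le t_i\big)\\&\ge P(S_j'\le b_j\text{ for }j\le n,\ t_{-M-1}<Y_n\le t_M).\end{aligned}$$

Let $M\to\infty$ and then $\delta\downarrow0$, using (c.3). This proves (10).

Now take $b_n=\infty$ for $n<N$ and $b_n=n(\int X_1\,d\bar\nu+\varepsilon)$ for $n\ge N$. By Kolmogorov's strong law, the right-hand side of (1) tends to one as $N\to\infty$. Hence

$$\nu\Big(\limsup_nS_n/n\le\int X_1\,d\bar\nu+\varepsilon\Big)=1,$$

and (c.3) removes $\varepsilon$. The same argument for $\{-X_n\}$ gives the lower bound. By convexity, the intersection of two sets of capacity one has capacity one, so the strong law follows.

For the last assertion, take $b_n=n\int X_1\,d\bar\nu+(\sigma+\varepsilon)\sqrt{2n\log\log n}$ for $n\ge N$, and use the Hartman–Wintner theorem in place of Kolmogorov's. □
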